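# Diffractive Parton Distributions at Arbitrary Coherence Length

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known semiclassical formulae for diffractive parton distributions require the target to be much shorter than the coherence length $1/(\xi m)$. Here this restriction is removed. For a plane-fronted colour field of any strength and any length $L$, the tree-level quark and gluon distributions of each helicity are expressed, exactly in $\xi mL$, through the solution of a two-dimensional Schrödinger equation. The gluon distribution contains two terms with no eikonal counterpart. For a large nucleus the coherent distributions are shown to approach a finite limit as $L\to\infty$, whereas the eikonal ones grow without bound. For a quadratic dipole cross section this limit is calculated explicitly. It scales as $\xi^{-3}$ instead of $\xi^{-2}$.

## 1 Introduction

At leading twist, diffractive deep inelastic scattering is described by diffractive parton distributions [1], for which Collins proved a factorization theorem [2]. Hebecker calculated these distributions for a classical colour field and expressed them through pairs of Wilson lines [3]. They were subsequently evaluated for large targets [4] and for small ones [5], and they underlie the saturation model of diffraction [6].

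More recently, the formulae have been extended to transverse momentum dependent distributions [7], and to heavy quarks and finite recoil [8]. Diffractive structure functions are also known at next-to-leading order [9]. In all of this work the target is a shock wave. The small parameter is

$$\eta=\xi mL ,$$

where $\xi$ is the momentum fraction lost by the target (per nucleon), $m$ is the nucleon mass and $L$ is the length of the field. For a central trajectory through lead, $\eta\approx0.6$ at $\xi=0.01$ and $\eta\approx6$ at $\xi=0.1$. Existing predictions for nuclear diffraction account for this by a nuclear form factor [10] or by a longitudinal phase in a Glauber-type formula [11].

Methods for extended fields have been developed for other observables. The light-cone Green function technique for medium-induced radiation [12] has been applied to shadowing and vector meson production [13]. Sub-eikonal expansions are available for propagators and dijet cross sections [14]. The work closest to the present one is that of Armesto, Domínguez and Romero [15]. They write inclusive dijet production on a finite nucleus in terms of path integrals and expand the result to second order around the shock wave.

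The present paper gives the diffractive distributions to all orders in $\eta$. The formulae hold for each field configuration, include transverse potentials, and resolve the parton helicity. As in [3], the calculation is at tree level, with one soft parton in the final state.

Section 2 treats scalar partons, and Sections 3 and 4 treat quarks and gluons. In Section 5 the results of [3] are recovered, and a selection rule for the corrections is derived. Large nuclei are the subject of Section 6, and Section 7 concludes. Appendix A contains an independent check of the amplitudes, and Appendix B proves the thick-target limit.

## 2 Diffractive distribution of scalar partons

The target is at rest and the photon moves along $x^3$. The coordinates are $\tau=(x^0+x^3)/2$, $\sigma=x^0-x^3$ and the transverse vector $x$, so that $ds^2=2\,d\tau\,d\sigma-dx^2$. The coupling is absorbed into the field, $D_\mu=\partial_\mu+iA_\mu$.

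The background is plane-fronted: $A_\sigma=0$, while $A_\tau$ and $A_i$ are arbitrary smooth functions of $\tau$ and $x$ with compact support in $0<\tau<L$. The following notation will be used:

$$
U(\tau,x)=P\exp\Big(-i\int_\tau^\infty d\tau'A_\tau(\tau',x)\Big),\qquad \Pi_i=-iD_i,\qquad B=F_{12}. \tag{1}
$$

For any transverse vector, $v_\lambda=v_1+i\lambda v_2$ with $\lambda=\pm1$. The dimension of the colour representation is $d$.

At leading power in $Q$ and at any fixed $\xi$, the cross section factorizes [2]:

$$
\frac{d\sigma}{d\xi}=\sum_{\rm partons}\int dy\;\hat\sigma(y)\,\frac{df(y,\xi)}{d\xi}. \tag{2}
$$

Here $df/d\xi$ is the number density of partons with momentum fraction $y=b\xi$, defined with a future-pointing gauge link and a diffractive final state [1].

A finite length therefore affects only the distributions, as one can also see from the kinematics. While crossing the target, the hard partons drift apart by a distance of order $x_BmL/Q$, so they act as the single line $U$. A soft parton with transverse momentum $k$ drifts by a distance of order $\eta/k$. For $\eta\sim1$ this is comparable to its transverse wavelength.

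Let the soft parton leave with transverse momentum $k$ and momentum $\omega$ conjugate to $\sigma$, and put $E=k^2/2\omega$. Since the field does not depend on $\sigma$, $\omega$ is conserved and no pairs are created. With the mode function written as $e^{-i\omega\sigma}\phi(\tau,x)$, the Klein–Gordon equation is exactly

$$
iD_\tau\phi=\frac{\Pi^2}{2\omega}\,\phi,\qquad \phi=e^{-iE\tau+ikx}\,\mathbf 1\quad\text{for }\tau>L . \tag{3}
$$

The function $\phi$ is a colour matrix, whose second index is the final colour of the parton.

For a canonical scalar field $\Phi$ on the surface $\sigma=0$, the number of quanta per unit $y$ is $(ym^2/\pi)\int d^2x\,|\int d\tau\,e^{iym\tau}\Phi|^2$. The field is now dressed with $U$, and the one-parton final state is inserted. As in [3], diffraction is defined by projecting the parton and the line onto a colour singlet, which gives a trace divided by $\sqrt d$. In terms of the complex conjugate matrix element,

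$$
\frac{df}{d\xi}=\frac{ym^2}{\pi d}\int d^2x\int\frac{d\omega\,d^2k}{(2\pi)^3\,2\omega}\,\delta\Big(\xi-y-\frac Em\Big)\Big|\int d\tau\,e^{-iym\tau}\,{\rm tr}[U\phi]\Big|^2 . \tag{4}
$$

All $\tau$-integrals are adiabatically damped at infinity. The $\omega$-integration gives a factor $1/[2(1-b)\xi]$ and fixes

$$
\omega=\frac{k^2}{2(1-b)\,\xi m}. \tag{5}
$$

The scalar distribution is thus

$$
\Big(\frac{df}{d\xi}\Big)_{\rm scalar}=\frac{m^2}{(2\pi)^4d}\,\frac b{1-b}\int d^2k\int d^2x\,|M_0|^2,\qquad M_0=\int d\tau\,e^{-iym\tau}\,{\rm tr}[U\phi]. \tag{6}
$$

No expansion in $L$ or in the field has been made.

## 3 Diffractive quark distribution

The light-front reduction of the Dirac equation [16] is exact in the above background. Let $u$ and $u'$ be the large and small components of a massless spinor of helicity $\lambda/2$. The Weyl equation reads

$$
2\omega\,u'=\lambda\,\Pi_\lambda u,\qquad iD_\tau u=\lambda\,\Pi_{-\lambda}u' . \tag{7}
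$$

The currents are $j^\tau=|u|^2$ and $j^\sigma=2|u'|^2$, so covariant normalization means $u=\sqrt{2\omega}\,\phi$. From $[\Pi_1,\Pi_2]=-iB$ it follows that $\Pi_{-\lambda}\Pi_\lambda=\Pi^2+\lambda B$. Therefore

$$
iD_\tau\phi=\frac{\Pi^2+n\lambda B}{2\omega}\,\phi \tag{8}
$$

with $n=1$ and the final condition of Eq. (3). In what follows, $n$ always denotes twice the spin of the parton.

Partons of the target are counted by the flux $j^\sigma$. The relevant field is therefore $\sqrt2\,u'=\lambda\Pi_\lambda\phi/\sqrt\omega$, and the factor $ym^2/\pi$ in Eq. (4) is replaced by $m/2\pi$. Using Eq. (5), one obtains

$$
\begin{aligned}
\Big(\frac{df}{d\xi}\Big)_{\rm spinor}&=\frac{m^2}{(2\pi)^4N}\int\frac{d^2k}{k^2}\int d^2x\sum_\lambda|M_{1,\lambda}|^2,\\
M_{1,\lambda}&=\int d\tau\,e^{-iym\tau}\,{\rm tr}[U\,\Pi_\lambda\phi].
\end{aligned}\tag{9}
$$

An outgoing quark of helicity $\lambda/2$ corresponds to the removal of an antiquark of helicity $-\lambda/2$. The two terms in Eq. (9) are thus the two antiquark helicity distributions. The quark distributions follow from $A\to-A^T$.

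## 4 Diffractive gluon distribution

The gluon is a fluctuation $a_\mu$ of the background, taken in the gauge $a_\sigma=0$. The sources of the background move along $\sigma$ and do not recoil. In this gauge only $\delta J^\sigma$ is then non-zero, and it is fixed by current conservation. The linearized field equations for $\nu=\sigma,1,2$ are

$$
D^2a_\nu-D_\nu(D\cdot a)-2[D_\mu,D_\nu]\,a^\mu=0 . \tag{10}
$$

Since $F_{\mu\sigma}=0$, the equation with $\nu=\sigma$ gives $D\cdot a=0$. Consequently

$$
a_\tau=-\frac{\Pi_ja_j}{\omega},\qquad 2i\omega D_\tau a_i=\Pi^2a_i-2[\Pi_j,\Pi_i]\,a_j . \tag{11}
$$

For $a_i=e_i\phi$ with $e=(1,i\lambda)/\sqrt2$, the second equation is Eq. (8) with $n=2$, in the adjoint representation.

The operator that counts gluons is $UF_{\tau i}$, and the factor $ym^2/\pi$ in Eq. (4) becomes $1/(\pi y)$. Both $F_{\tau i}$ and $U$ have to be varied. For the field strength, Eq. (11) gives

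$$
\delta F_{\tau i}=D_\tau a_i-D_ia_\tau=\frac i{2\omega}\big(2\Pi_j\Pi_i-\delta_{ij}\Pi^2\big)a_j . \tag{12}
$$

Contraction with $e_i$ yields $(i/2\omega)\Pi_\lambda^2\phi$. Contraction with $e_i^*$ yields $(i/2\omega)(\Pi_\lambda\Pi_{-\lambda}-\Pi^2)\phi=-(i/2\omega)\lambda B\phi$.

The variation of $U$ describes emission from the gauge link while the operator absorbs a background gluon, as in the emission vertex of [17]. Define the adjoint matrices

$$
G_i=UF_{\tau i}U^\dagger,\qquad Z(\tau)=\int_\tau^\infty d\tau'\,(U\,\Pi_\lambda\phi)(\tau').
$$

The link is rotated by $-i\int_\tau^\infty Ua_\tau$. Antisymmetry of the structure constants then gives

$$
\delta U\,F_{\tau i}=iG_i\int_\tau^\infty d\tau'\,Ua_\tau=-\frac{i}{\sqrt2\,\omega}\,G_iZ . \tag{13}
$$

Adding the two variations and removing the common factor $\pm i/2\omega$ leaves two amplitudes:

$$
\begin{aligned}
M_{2,\lambda}&=\int d\tau\,e^{-iym\tau}\,{\rm tr}\big[U\,\Pi_\lambda^2\phi-G_\lambda Z\big],\\
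M'_{\lambda}&=\int d\tau\,e^{-iym\tau}\,{\rm tr}\big[\lambda\,UB\phi+G_{-\lambda}Z\big].
\end{aligned}\tag{14}
$$

For $\tau'>L$ the integrand of $Z$ is proportional to the unit matrix. Since ${\rm tr}\,G_i=0$, the upper limit in $Z$ may be replaced by $L$. The gluon distribution is

$$
\Big(\frac{df}{d\xi}\Big)_{\rm vector}=\frac{m^2}{(2\pi)^4(N^2-1)}\,\frac{1-b}{b}\int\frac{d^2k}{k^4}\int d^2x\sum_\lambda\Big(|M_{2,\lambda}|^2+|M'_\lambda|^2\Big). \tag{15}
$$

The removed gluon has helicity $-\lambda$ in $M_{2,\lambda}$ and helicity $+\lambda$ in $M'_\lambda$.

Equations (9) and (15) are the main result. The link term in $M_{2,\lambda}$ and the entire amplitude $M'_\lambda$ have no counterpart in the eikonal formula. Appendix A shows that both are needed to reproduce the splitting function $P_{gg}$.

## 5 Application to short targets

Outside the target the motion is free, and the $\tau$-integration can be carried out. With $\tilde\phi(p)$ the Fourier transform of $\phi(0,x)$,

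$$
M_{n,\lambda}=i\int\frac{d^2p}{(2\pi)^2}\,\frac{p_\lambda^n\,e^{ipx}\,{\rm tr}[U(0,x)\tilde\phi(p)]}{ym+p^2/2\omega}+M^{\rm in}-\frac{i\,d\,k_\lambda^n}{\xi m}\,e^{ikx-i\eta}, \tag{16}
$$

where $M^{\rm in}$ is the contribution of $0<\tau<L$.

Now compress the field, keeping $LA_\tau$ and $A_i$ fixed as functions of $\tau/L$. Then $M^{\rm in}$ and $M'$ are of order $L$, and $\phi(0,x)\to U^\dagger(0,x)e^{ikx}$. In terms of $W_x(r)=U^\dagger(0,x)U(0,x+r)-1$,

$$
\xi m\,M_{n,\lambda}\;\to\; ik^2e^{ikx}\int\frac{d^2p}{(2\pi)^2}\,\frac{p_\lambda^n\,\big({\rm tr}\,\tilde W_x(k-p)\big)^*}{bk^2+(1-b)p^2}. \tag{17}
$$

Inserted into Eqs. (6), (9) and (15), this gives the three distributions of [3], including their normalization. For gluons, the tensor used in [3] differs from $(1-b)(2p^ip^j-p^2\delta^{ij})/(bk^2)$ by a multiple of the denominator in Eq. (17). The difference drops out because $W_x(0)=0$.

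The corrections obey a selection rule. At fixed $k$, $b$ and field profile, $\xi mM$ depends on $\xi$ and $L$ only through $\eta$. Complex conjugation turns a solution of Eq. (8) into the solution with $A\to-A^T$, $\lambda\to-\lambda$, $k\to-k$ and $\omega\to-\omega$. It also turns $\Pi_\lambda$, $G_\lambda$ and $\lambda B$ into $-\Pi_{-\lambda}$, $-G_{-\lambda}$ and $-\lambda B$ of the conjugated field. Hence

$$
\big|\xi mM_{n,\lambda}[A;k,\eta]\big|=\big|\xi mM_{n,-\lambda}[-A^T;-k,-\eta]\big|, \tag{18}
$$

and the same holds for $M'$. In the adjoint representation $-A^T=A$.

Consider the distributions multiplied by $\xi^2$, at fixed $k^2$ and integrated over the azimuth. Equation (18) shows that

- $q+\bar q$ and $g$ contain only even powers of $\eta$;
- $q-\bar q$, $\Delta q+\Delta\bar q$ and $\Delta g$ contain only odd powers of $\eta$.

The first correction to the unpolarized singlet distributions therefore cancels in every background of this class. A similar cancellation was found for inclusive dijets in [15], after averaging over a harmonic medium. The singlet helicity distributions can first appear at order $\eta$, which explains their absence from the eikonal formulae.

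## 6 Application to large nuclei

Let $A_i=0$, and let $A_\tau$ be a Gaussian random field of the McLerran–Venugopalan type [18], homogeneous and isotropic over a transverse area $\Omega$:

$$
\langle A^a_\tau(\tau,x)A^c_\tau(\tau',x')\rangle=\delta^{ac}\,\delta(\tau-\tau')\,\rho(\tau)\,\gamma(x-x'),\qquad \Gamma(r)=C_R\,[\gamma(0)-\gamma(r)]. \tag{19}
$$

Here $\rho$ is a dimensionless density profile, $C_R$ is the Casimir of the parton, and $\gamma$ is twice differentiable and not constant. Coherent diffraction is obtained by averaging the amplitude before squaring it.

Define $\psi$ by $\langle{\rm tr}[U(\tau,x)\phi(\tau,x+r)]\rangle=d\,e^{ikx}\psi(\tau,r)$. Slices of width $\Delta$ in $\tau$ are independent. Each slice inserts into the trace a colour matrix whose average is

$$\big\langle e^{-iA_\tau(x)\Delta}\,e^{iA_\tau(x+r)\Delta}\big\rangle=1-\rho\,\Gamma\Delta+O(\Delta^2).$$

This gives the equation familiar from [12],

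$$
i\partial_\tau\psi=\Big(-\frac{\nabla_r^2}{2\omega}+i\rho\,\Gamma(r)\Big)\psi,\qquad\psi=e^{-iE\tau+ikr}\quad(\tau>L). \tag{20}
$$

The additional gluon terms average to zero in this ensemble. Indeed, $B=0$, and $F_{\tau i}=-\partial_iA_\tau$ is independent of all later slices. Within its own slice, its contraction with $U$ is proportional to $\partial_i\gamma(0)=0$, and its contraction with $Z$ contributes only $O(\Delta^2)$.

It is convenient to define a reduced amplitude $T_n$ by

$$\langle M_{n,\lambda}\rangle=d\,e^{ikx}\!\int\! d\tau\,e^{-iym\tau}(-i\partial_\lambda)^n\psi\big|_{r=0}=\frac{d\,k_\lambda^n\,e^{ikx-i\eta}}{i\xi m}\,T_n .$$

The quark distribution (per flavour) and the gluon distribution become

$$
\frac{df_q}{d\xi}=\frac{2N\Omega}{(2\pi)^4\xi^2}\int d^2k\,|T_1|^2,\qquad
\frac{df_g}{d\xi}=\frac{2(N^2-1)\Omega}{(2\pi)^4\xi^2}\,\frac{1-b}b\int d^2k\,|T_2|^2 . \tag{21}
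$$

**Thick targets.** Take $\rho=1$ for $0<\tau<L$, and fix $\xi$ and $0<b<1$. Put $\varepsilon^2=bk^2/(1-b)$, and let $g(p)=p_\lambda^n/(p^2+\varepsilon^2)$ be the vacuum wave function, with Fourier transform $\tilde g(r)$.

It is proved in Appendix B that the distributions (21) are bounded uniformly in $L$ and converge as $L\to\infty$. The limit is given by

$$
T_n^\infty=\frac{Y(k)}{g(k)},\qquad\big(-\nabla_r^2+\varepsilon^2+2i\omega\Gamma\big)\tilde Y=2i\omega\Gamma\,\tilde g . \tag{22}
$$

The eikonal distributions for the same ensemble diverge in this limit.

By Eq. (5), $\xi$ and $\Gamma$ enter Eq. (22) only through $\Gamma/\xi m$. For a thick target, $\xi^2df/d\xi$ is therefore a function of $b$ and of the density divided by $\xi$.

**Quadratic dipole cross section.** For $\Gamma=\hat q\,r^2/4$, the model of [4,6], everything can be made explicit. The constant $\hat q$ equals $\hat q_F$ for quarks and $\hat q_A$ for gluons. Substitution shows that Eq. (20) is solved by

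$$
\psi=\frac1C\exp\Big(\frac{i\omega\dot C}{2C}r^2+\frac{ikr}C-iE\theta\Big),\qquad \ddot C=-\frac{i\hat q\rho}{2\omega}\,C,\qquad\dot\theta=\frac1{C^2}, \tag{23}
$$

with $C=1$ and $\theta=\tau$ for $\tau>L$. Since $\partial_\lambda r_\lambda=0$, the derivative $(-i\partial_\lambda)^n$ at $r=0$ simply supplies a factor $(k_\lambda/C)^n$.

Introduce the variables

$$v=\xi m(L-\tau),\qquad \vartheta=\xi m(L-\theta),\qquad \kappa=\frac{\xi m\,k^2}{(1-b)\,\hat q}.$$

For any density profile,

$$
T_n=1+i\int_0^\infty\frac{dv}{C^{n+1}}\,e^{i[bv+(1-b)\vartheta]},\qquad C''=-\frac{i\rho}\kappa\,C,\qquad\vartheta=\int_0^v\frac{dv'}{C^2}, \tag{24}
$$

with $C(0)=1$ and $C'(0)=0$. In terms of $h_n(b,\eta)=\int_0^\infty d\kappa\,|T_n|^2$,

$$
\frac{df_q}{d\xi}=\frac{N\Omega\,\hat q_F}{8\pi^3m\,\xi^3}\,(1-b)\,h_1,\qquad
\frac{df_g}{d\xi}=\frac{(N^2-1)\,\Omega\,\hat q_A}{8\pi^3m\,\xi^3}\,\frac{(1-b)^2}b\,h_2 . \tag{25}
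$$

For a uniform slab, $C=\cosh\nu v$ for $v<\eta$, where $\nu=e^{-i\pi/4}/\sqrt\kappa$. Beyond $v=\eta$ it continues linearly. In the eikonal limit $h_n$ is proportional to $\eta$, and the behaviour $\hat qL/\xi^2$ of [4] is recovered.

For $\eta\to\infty$ the contour in $w=\nu v$ can be rotated to the real axis. No poles are crossed, and the integrand decays exponentially in the sector $-\pi/4\le\arg w\le0$. Define

$$
z=e^{-i\pi/4}\sqrt\kappa,\qquad\Phi(w)=bw+(1-b)\tanh w,\qquad R(w)=\frac{\cosh^{1-n}w}{1+b\sinh^2w}.
$$

Since $R\,d\Phi=\cosh^{-n-1}\!w\;dw$, an integration by parts gives

$$
T_n^\infty=1-z\int_0^\infty\frac{dw\;e^{-z\Phi}}{\cosh^{n+1}w}=\int_0^\infty(-dR)\,e^{-z\Phi}. \tag{26}
$$

For $n=1,2$ and $b>0$, $-dR$ is a probability measure. The $\kappa$-integration follows from

$$
{\rm Re}\int_0^\infty d\kappa\,e^{-z\Phi_1-z^*\Phi_2}=\frac{4\Phi_1\Phi_2}{(\Phi_1^2+\Phi_2^2)^2}.
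$$

The thick-target distributions are thus given by Eq. (25) with

$$
h_n(b,\infty)=4\int_0^\infty\!\!\int_0^\infty dR(w_1)\,dR(w_2)\;\frac{\Phi(w_1)\,\Phi(w_2)}{\big[\Phi(w_1)^2+\Phi(w_2)^2\big]^2}. \tag{27}
$$

These functions contain no parameters. The distributions fall as $\xi^{-3}$, and the saturation scale $\hat qL$ is replaced by $\hat q/\xi m$.

**The end point $b=0$.** For quarks the measure reduces to a point mass at $\Phi=1$. For gluons it is $\Phi\,d\Phi/\sqrt{1-\Phi^2}$ on $0<\Phi<1$. With $c=\Phi_2^2$ and

$$\int_0^1\frac{\Phi^2\,d\Phi}{(\Phi^2+c)^2\sqrt{1-\Phi^2}}=\frac{\pi}{4\sqrt c\,(1+c)^{3/2}},$$

the remaining gluon integral is $(\pi/2)\int_0^1dc\,(1+c)^{-3/2}(1-c)^{-1/2}=\pi/2$. Hence

$$
h_1(0,\infty)=1,\qquad h_2(0,\infty)=\frac\pi2 . \tag{28}
$$

In the eikonal limit, Eq. (24) gives instead $T_1=e^{-t}$ and $T_2=(1-e^{-t})/t$ with $t=\kappa/\eta$. Then $h_1=\eta/2$ and $h_2=2\eta\ln2$, in agreement with [4].

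The gluon-to-quark ratio at small $b$ thus changes by the factor $\pi/(8\ln2)\approx0.57$ between short and thick targets. No common effective length inserted into the eikonal formulae can reproduce this.

For quarks at $b=0$ the whole transition can be followed. The integrand in Eq. (24) is a total derivative, so $T_1=e^{i\vartheta(\infty)}$, with $\vartheta(\infty)=\nu^{-1}\coth\nu\eta$. The partial fraction expansion of the hyperbolic cotangent gives

$$
\frac{h_1(0,\eta)}{\eta/2}=2\int_0^\infty dt\,\exp\Big(-2t-\sum_{j\ge1}\frac{4t\,\eta^2}{\eta^2+\pi^4j^4t^2}\Big). \tag{29}
$$

This ratio to the eikonal result decreases monotonically from 1 and approaches $2/\eta$ at large $\eta$. At small $\eta$ the sum is uniformly $O(\eta)$, and the exponential can be expanded in it. The result is

$$1-\tfrac4{45}\,\eta^2\ln(1/\eta)+O(\eta^2).$$

The linear term is absent, as Eq. (18) suggests. The logarithm shows that the sub-eikonal expansion, which holds at fixed $k$, cannot in general be integrated term by term.

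## 7 Conclusions

The semiclassical diffractive distributions have been obtained without the shock wave approximation. The Wilson line of the soft parton is replaced by the solution of Eq. (8), and the parton spin enters through the operator $\Pi_\lambda^n$. For gluons, emission from the gauge link and a second helicity amplitude have to be added. The formulae of [3] are the limit $\xi mL\to0$.

For nuclei the change is qualitative. Once the target is longer than the coherence length, the coherent distributions per unit area stop growing with its thickness. Their dependence on $\xi$ and the ratio of gluons to quarks both differ from the eikonal prediction. The thick-target formulae assume a sharp surface. For real nuclei, Eq. (24) should be used with the measured density profile.

The results are exact at tree level for plane-fronted gluon fields. Loop corrections, target recoil, the $\sigma$-dependence of the field and quark exchange have not been included. The last three are expected to be suppressed by $\xi$ rather than by $\xi mL$. For a proton, where the two parameters are comparable, they would be needed for a complete prediction of the helicity distributions.

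## Appendix A

Without the colour trace and at first order in the field, the amplitudes must reproduce the collinear splitting functions at all $b$. This tests the signs and weights of the new terms.

Take $A_\tau=0$ and $A_i=A_i(\tau)$, which describes collinear gluons. Let a hat denote $\int d\tau\,e^{-i\xi m\tau}$. The two helicities of the incoming gluon correspond to

$$\alpha=\hat A_\lambda/k_\lambda,\qquad\beta=\hat A_{-\lambda}/k_{-\lambda}.$$

Writing $\phi=e^{-iE\tau+ikx}(1+\delta)$, Eq. (8) becomes $i\partial_\tau\delta=k\cdot A/\omega$. By Eq. (5),

$$\hat\delta=-(1-b)(\alpha+\beta).$$

Furthermore, $G_i=\partial_\tau A_i$ and $Z=k_\lambda e^{-iE\tau+ikx}/(iE)$. The term $G_iZ$ therefore integrates to $k_\lambda\hat A_i/(1-b)$. With the factor $e^{ikx}$ omitted,

$$
\begin{aligned}
M_{1,\lambda}&=k_\lambda(\alpha+\hat\delta)=k_\lambda\big[b\,\alpha-(1-b)\beta\big],\\
M_{2,\lambda}&=k_\lambda^2\Big(2\alpha+\hat\delta-\frac\alpha{1-b}\Big)=-\frac{k_\lambda^2}{1-b}\big[b^2\alpha+(1-b)^2\beta\big],\\
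M'_\lambda&=\frac{k^2\beta}{1-b}.
\end{aligned}
$$

The interference of $\alpha$ and $\beta$ vanishes on azimuthal integration. The quark amplitude then gives the weights $b^2$ and $(1-b)^2$. Including the prefactor $(1-b)/b$ of Eq. (15), the gluon amplitudes give

$$
\frac{b^3}{1-b},\qquad\frac{(1-b)^3}b,\qquad\frac1{b(1-b)} .
$$

These are the helicity components of $P_{qg}$ and $P_{gg}$ [19].

## Appendix B

**Representation of the amplitude.** Since $\gamma$ is a covariance, $\Gamma(r)=\int\mu(d^2q)\,(1-e^{iqr})$, where $\mu$ is a positive isotropic measure with finite mass and finite second moment. Let $p(s)$ be the random walk that starts at $k$ and makes jumps $q$ with rate $\mu$. Its generator is

$$\mathcal Lf(p)=\int\mu(d^2q)\,[f(p+q)-f(p)].$$

For quadratic $\Gamma$ the walk is Brownian, with $\mathcal L=(\hat q/4)\nabla_p^2$. At fixed $\omega$ and $\varepsilon^2=2\omega ym$, define

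$$
(\mathcal S_sf)(k)=\Big\langle f(p(s))\,\exp\Big(i\int_0^s ds'\,\frac{p(s')^2+\varepsilon^2}{2\omega}\Big)\Big\rangle .
$$

This semigroup has the generator $\mathcal G=i(p^2+\varepsilon^2)/2\omega+\mathcal L$, and it does not increase the supremum norm. For $0<\tau<L$, the momentum-space form of Eq. (20) gives

$$e^{-iym\tau}\psi(\tau,r)=e^{-i\eta}\,\big(\mathcal S_{L-\tau}\,e^{ipr}\big)(k).$$

Apart from the factor $d\,e^{ikx-i\eta}$, the regions $\tau<0$, $0<\tau<L$ and $\tau>L$ contribute to $\langle M_{n,\lambda}\rangle$ the terms

$$
2i\omega\,\mathcal S_Lg,\qquad\int_0^Lds\,\mathcal S_s\,p_\lambda^n,\qquad-2i\omega\,g .
$$

Substituting $p_\lambda^n=-2i\omega(\mathcal G-\mathcal L)g$ into the middle term cancels the other two. Since $2\omega\xi m=k^2+\varepsilon^2$, the result is

$$
T_n=-\frac1{g(k)}\int_0^Lds\,(\mathcal S_s\mathcal Lg)(k)=\frac{Y(k)-(\mathcal S_LY)(k)}{g(k)},\qquad\mathcal GY=\mathcal Lg . \tag{30}
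$$

In position space, $\mathcal GY=\mathcal Lg$ is the equation in (22). It has a unique square-integrable solution, because the real part of the operator is at least $\varepsilon^2$.

**Uniform bound.** The potential $2i\omega\Gamma$ is imaginary, so it contributes only a phase to the Feynman–Kac representation of the resolvent. Therefore

$$|\tilde Y|\le(-\nabla^2+\varepsilon^2)^{-1}\,2\omega\Gamma|\tilde g|$$

pointwise. Integrating over $r$ gives $\|\tilde Y\|_1\le\|\Gamma\tilde g\|_1/ym$. With $|\tilde g|=\varepsilon^nK_n(\varepsilon r)/2\pi$ and $|g(k)|=(1-b)k^{n-2}$, Eq. (30) implies

$$
|T_n|\le\frac{2}{ym(1-b)}\Big(\frac b{1-b}\Big)^{n/2-1}\int_0^\infty dw\,w\,K_n(w)\,\Gamma(w/\varepsilon) \tag{31}
$$

for every $L$.

In the ensemble (19), $\Gamma$ is bounded and is $O(r^2)$ at small $r$. Hence $\Gamma\le{\rm const}\cdot\min(r^{1/2},r^{3/2})$, and

$$|T_n|\le{\rm const}\cdot\min(k^{-1/2},k^{-3/2}).$$

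This bound is square integrable over the $k$-plane.

For quadratic $\Gamma$, Eq. (31) gives $|T_n|\le{\rm const}/\kappa$, so only $\kappa\le1$ needs a separate estimate. The random walk representation shows that $|\psi|\le1$ for all $k$ at fixed $\omega$. In Eq. (23) this requires $|C|\ge1$ and ${\rm Im}\,\vartheta\ge0$. Moreover, $(|C|^2)''=2|C'|^2$, so $|C|$ is non-decreasing in $v$ and ${\rm Re}(\nu\tanh\nu\eta)\ge0$. Equation (24) then yields

$$
|T_n|\le1+\int_0^\infty\frac{dv}{|\cosh\nu v|^2}+\frac\pi{2\,|\nu\tanh\nu\eta|}.
$$

The right-hand side is bounded for $\kappa\le1$ and $\eta\ge1$. A square-integrable bound independent of $L$ thus exists in this case too.

**The limit.** Since $\tilde Y$ is integrable, $Y$ is bounded and vanishes at infinity. The probability of finding $p(L)$ in any fixed bounded region tends to zero. Hence

$$|(\mathcal S_LY)(k)|\le\langle|Y(p(L))|\rangle\to0 .$$

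Thus $T_n\to T_n^\infty$ for every $k$, and dominated convergence gives the limit of Eq. (21).

The eikonal amplitude is obtained by omitting the phase in $\mathcal S_s$. It equals $1-\langle g(p(L))\rangle/g(k)$. The average tends to zero as $L\to\infty$. For $n=1$ this holds because $g$ vanishes at infinity. For $n=2$ it holds because $g(k+q)$ approaches $q_\lambda^2/q^2$ at large $q$, which has zero angular mean. The eikonal amplitude therefore tends to 1 for every $k$, and by Fatou's lemma the eikonal distributions diverge.
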